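\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}

\begin{document}
\title{Leading NNLO Electroweak Corrections to Higgs Decay to Two Photons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The three-loop electroweak correction of relative order $G_F^2M_t^4$ to the
Standard Model $H\to\gamma\gamma$ amplitude is derived for arbitrary $M_H/M_W$.
It is given in closed form in terms of the one-loop $W$ amplitude and one known
two-loop form factor, and lowers the width by $0.07\%$ for $M_H=125$~GeV.
The three-loop term of order $\alpha_sG_FM_t^2$ is also obtained analytically.
\end{abstract}

\section{Introduction}

Future Higgs factories aim at a measurement of the diphoton branching ratio at the
percent level (see~\cite{SFJ} and references therein). A comparison with the Standard
Model calls for per-mille control of the corrections to the leading order (LO)
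width $\Gamma(H\to\gamma\gamma)$~\cite{LO}.

QCD corrections are known at three loops~\cite{QCD3} and, as an expansion for large
top mass, at four loops~\cite{QCD4}. Partial five-loop results have been given
in~\cite{Sturm}.

At next-to-leading order (NLO) in the electroweak coupling, the $G_FM_t^2$ term has
been obtained in~\cite{FKS} as a series in $M_H^2/(4M_W^2)$. Light fermions have been
treated in~\cite{ABDV}, and gauge bosons and the top quark below the $WW$ threshold
in~\cite{DM}. The complete result, with complex masses in the threshold region, has
been derived in~\cite{PSU} and reviewed in~\cite{Actis}.

The most recent step is the numerical evaluation of the three-loop
${\cal O}(\alpha\alpha_s)$ corrections in~\cite{SFJ}. To our knowledge, the purely
electroweak corrections at next-to-next-to-leading order (NNLO) have not been computed
even in the large top-mass limit. In this note we derive their leading term in that
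limit. Terms suppressed by powers of $M_{H,W,Z}^2/M_t^2$ are not addressed.

We use the Higgs low-energy theorem~\cite{LO,KSp} in the gaugeless
limit~\cite{gaugeless}, and we obtain three-loop logarithms from the renormalization
group, as done for QCD in~\cite{CKS,Sturm}. The low-energy theorem does not give the
whole answer, because the top quark also induces a trilinear Higgs coupling
proportional to $M_t^4$~\cite{HP}, which contributes at the same order. For its effect
on the $W$ loop we use the two-loop form factor of~\cite{DGMP} (see also~\cite{GH}).

In Section~\ref{sec:eft} we reduce the amplitude to three effective couplings and a
trilinear term. These are computed in Sections~\ref{sec:hard} and~\ref{sec:tri}.
Section~\ref{sec:res} contains the result, its checks and its numerical impact.

\section{Large top mass and effective couplings}
\label{sec:eft}

We normalize the amplitude $A$ by
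\begin{equation}
 \Gamma(H\to\gamma\gamma)=\frac{G_F\,\alpha^2M_H^3}{32\sqrt2\,\pi^3}\,|A|^2 ,
\end{equation}
with $\alpha=\alpha(0)$. At LO $A=A_W+A_t$, where $A_t\to8/9$ for large $M_t$ and
\begin{equation}
 A_W=-1-\frac{3}{2\tau}-\frac{3}{2\tau}\Big(2-\frac1\tau\Big)\arcsin^2\!\sqrt\tau ,
 \qquad \tau=\frac{M_H^2}{4M_W^2}.
\end{equation}
Capital letters denote pole masses, and all fermions but the top quark are massless.
We define
\begin{equation}
 \kappa=\frac1{16\pi^2},\qquad v^2=\frac1{\sqrt2\,G_F},\qquad
 x_t=\frac{\kappa M_t^2}{v^2},\qquad a=\frac{\alpha_s}{\pi},
\end{equation}
and expand each loop order in $r=M^2/M_t^2$, where $M$ stands for $M_H$, $M_W$ or $M_Z$.
Terms of order $a^2$ are omitted throughout.

The large-mass expansion~\cite{Smirnov} turns each diagram into graphs of light fields
with local (hard) vertices. To each vertex we assign a chiral dimension
$\chi$~\cite{BCK}, the number of its derivatives, light masses and fermion bilinears.
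An electroweak gauge coupling counts as $M/v$. By dimensional analysis, a hard vertex
with $\ell$ electroweak loops scales as $x_t^\ell\,r^{\chi/2-1}$ relative to an ordinary
vertex of the light fields. Each light loop costs $\kappa M^2/v^2=x_tr$. A graph with
$N$ electroweak loops, $L$ of which are light, therefore has the size
\begin{equation}
 x_t^{N-1}\,r^{\omega},\qquad \omega=L-1+\sum_i\Big(\frac{\chi_i}{2}-1\Big)
 \label{count}
\end{equation}
relative to LO. Hard gluons do not alter this counting, and light gluons contribute at
leading power only from order $a^2$ on. Since chiral symmetry forbids light-fermion
masses, the only vertices with $\chi<2$ belong to the top-induced Higgs potential.

We first consider graphs without such vertices. They have $\omega\ge0$, and $\omega=0$
occurs in two cases: 1) one light loop with $\chi=2$ vertices; 2) the local
$H\gamma\gamma$ vertex with $\chi=4$. In the first case only the $W$ boson contributes,
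because a Higgs-dependent kinetic term of the bottom quark is removed by rescaling the
field. In the unitary gauge the relevant terms are
\begin{equation}
 {\cal L}=\tfrac12Z_H(\partial\phi)^2-V+\tfrac14g^2\phi^2Z_W\,W^+_\mu W^{-\mu}
 -\tfrac14\big(1+\kappa e^2\,\Pi\big)F_{\mu\nu}F^{\mu\nu},
 \label{leff}
\end{equation}
where $Z_H$, $Z_W$, $V$ and $\Pi$ are functions of $\phi=\sqrt{2\Phi^\dagger\Phi}$.
Hard electroweak gauge bosons are suppressed by $r$, so these functions can be computed
with the linear doublet $\Phi$ and purely external electroweak gauge fields. By gauge
invariance, $Z_W$ is also the kinetic coefficient of the charged Goldstone boson.

At the minimum of $V$, muon decay gives $v^2=\phi^2Z_W$, and the physical field is
$H=\sqrt{Z_H}\,\delta\phi$. The $W$ loop is finite and linear in the $HWW$ coupling.
Expanding Eq.~(\ref{leff}) to first order in $H$, we obtain
\begin{equation}
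 A=(1+\delta_u)\Big[(1-\theta_W)\,A_W+\tfrac12\,\theta\Big]+A_\lambda ,
 \label{master}
\end{equation}
\begin{equation}
 1+\delta_u=\sqrt{\frac{Z_W}{Z_H}},\qquad
 \theta_W=-\frac{\partial\ln Z_W}{\partial\ln\phi^2},\qquad
 \theta=-\frac{\partial\,\Pi}{\partial\ln\phi^2}.
\end{equation}

The term $A_\lambda$ collects the graphs with a top-induced potential vertex. In terms
of $\overline{\rm MS}$ parameters, with top mass $m=y\phi/\sqrt2$,
\begin{equation}
 V=\tfrac12m_\Phi^2\phi^2+\tfrac14\lambda\phi^4
 -3\kappa m^4\Big(\ln\frac{m^2}{\mu^2}-\frac32\Big).
\end{equation}
The conditions $V'=0$ and $V''=M_H^2$ imply
\begin{equation}
 m_\Phi^2=\beta_\lambda\phi^2-\frac{M_H^2}{2},\qquad
 V'''=\frac{3M_H^2}{v}+\delta V''',\qquad
 \delta V'''=4\beta_\lambda\phi=-\frac{48\,x_tM_t^2}{v},
 \label{tri}
\end{equation}
where $\beta_\lambda=d\lambda/d\ln\mu^2=-3\kappa y^4$. Thus $m_\Phi^2$ and $\lambda$ are
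one-loop quantities at leading power.

A graph with such a vertex needs one loop to generate it, one Higgs loop and one charged
loop. At three loops the vertex can therefore occur only once. It must be trilinear,
since higher vertices produce only mass shifts at this order. It lowers $\omega$ in
Eq.~(\ref{count}) from one to zero. Hence $A_\lambda$ is the part of the two-loop
amplitude which is linear in $\delta V'''$, and it is of order $x_t^2$.

\section{Two-loop constants and three-loop logarithms}
\label{sec:hard}

We need $\delta_u$ and $\theta_W$ at two loops and $\theta$ at three loops. We work in
Euclidean space with $d=2n=4-2\epsilon$, anticommuting $\gamma_5$ and measure
$e^{\epsilon\gamma_E}d^dp/\pi^{d/2}$. We put $Y=\kappa y^2$, $\mu=m=1$, $s=p^2$ and
$D=s+1$.

The quantity $\delta_u$ has been studied at two loops in~\cite{DGK,BFK}. We rederive it
in order to isolate its hard part, in which all scalars are massless. Their exchange
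then does not flip chirality. It multiplies the kinetic terms of the left-handed doublet
and of $t_R$ by $1+u_L$ and $1+u_R$, where, after minimal subtraction,
\begin{equation}
\begin{gathered}
 u_L=Y\sigma_m,\qquad u_R=Y(\sigma_m+\sigma_0),\\
 \sigma_m=1-\frac1{2s}-\frac12\Big(1-\frac1{s^2}\Big)\ln D,\qquad
 \sigma_0=1-\frac12\ln s .
\end{gathered}
\end{equation}
The scalar part of the top propagator is $f_S=[s(1+u_L)(1+u_R)+1]^{-1}$. The vector
parts for $t_R$, $t_L$ and $b_L$ are $f_R=(1+u_L)f_S$, $f_L=(1+u_R)f_S$ and
$f_b=[s(1+u_L)]^{-1}$. The $q^2$ terms of the Goldstone and Higgs self-energies give, up
to a common counterterm,
\begin{equation}
 Z_W=1+\frac{6Y}{n}\int_p s^2f_R'f_b',\qquad
 Z_H=1+\frac{6Y}{n}\int_p\big(s^2f_R'f_L'-s\,f_S'^{\,2}\big)+Z_v ,
 \label{ZZ}
\end{equation}
with primes denoting $d/ds$. The graph in which the exchanged scalar separates the two
external legs exists only for $Z_H$. It yields
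\begin{equation}
\begin{split}
 Z_v&=-24Y^2\frac{\partial}{\partial q^2}\int_{p,k}
 \frac{p\cdot k}{(p-k)^2D_{p+q/2}D_{p-q/2}D_{k+q/2}D_{k-q/2}}\bigg|_{q=0}\\
 &=12Y^2\int_0^\infty ds\,\frac{(s+2)(s-\ln D)}{D^4}=\frac{11}{3}Y^2 .
\end{split}
\end{equation}

At one loop Eq.~(\ref{ZZ}) gives $Z_W=1+3Y/2$ and $Z_H=1-2Y$. The two-loop part of
$Z_W-Z_H$ converges in four dimensions. After an integration by parts it equals
$3Y\int_0^\infty ds\,(w_Lu_L+w_Ru_R)-Z_v$, with
\begin{equation}
 w_L=-\frac2{D^2}-\frac5{D^3}+\frac{16}{D^4}-\frac8{D^5},\qquad
 w_R=-\frac1{D^2}-\frac7{D^3}+\frac{16}{D^4}-\frac8{D^5}.
\end{equation}
Using $\int ds\,(w_L+w_R)\sigma_m=41/9-\pi^2/2$ and $\int ds\,w_R\sigma_0=-3/4$, we find
\begin{equation}
 Z_W-Z_H=\tfrac72Y+\big(\tfrac{31}{4}-\tfrac32\pi^2\big)Y^2 .
\end{equation}
The pole of $f_S$, together with the usual QCD term, gives $M_t^2=m^2(1-4Y-8a/3)$.
With $v^2=\phi^2Z_W$ it follows that
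\begin{align}
 Y&=2x_t\big(1+11x_t-\tfrac83a\big),\label{Yx}\\
 \delta_u&=\tfrac72x_t+\big(\tfrac{495}{8}-3\pi^2\big)x_t^2
 -\big(3+\tfrac{\pi^2}{3}\big)ax_t .\label{du}
\end{align}
The last term of Eq.~(\ref{du}) is taken from~\cite{KSi,KSt}. The $x_t^2$ term agrees
with Eq.~(9) of~\cite{BFK}.

We turn now to $\Pi$, which contributes $\kappa\Pi B^2/2$ to the energy density in a
constant magnetic field $B$. At one loop
$\Pi=4Q_t^2\,e^{\epsilon\gamma_E}\Gamma(\epsilon)(\mu^2/m^2)^\epsilon$. At two loops the
even (mass) parts of the quark propagators cancel between the two neutral scalars. The
energy density is then $(3y^2/2)\sum_{q=t,b}G\,{\rm tr}\,[S_t^{\rm o}S_q^{\rm o}]$,
integrated over both loop momenta, where $S^{\rm o}$ is the odd part and $G$ is the
scalar propagator. The three lines join the same two points, so their Schwinger phases
cancel. Through order $B^2$ the remaining factors are~\cite{Schwinger}
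\begin{align}
 G&=\frac1s+Q^2B^2\Big(\frac{2p_\perp^2}{s^4}-\frac1{s^3}\Big),\qquad
 S^{\rm e}=\frac1D+\frac{QB\,\Sigma}{D^2}+\frac{2Q^2B^2p_\perp^2}{D^4},\nonumber\\
 iS^{\rm o}&=\frac{\slashed p}{D}+\frac{QB\,\slashed p_\parallel\Sigma}{D^2}
 +2Q^2B^2\Big(\frac{\slashed p\,p_\perp^2}{D^4}-\frac{\slashed p_\perp}{D^3}\Big).
 \label{props}
\end{align}
Here $Q$ is the charge of the line, $\perp$ refers to the plane of the field, and
$\Sigma$ is the spin matrix in that plane, with $\Sigma^2=1$. For the bottom quark
$D\to s$ and $S^{\rm e}=0$.

Averaging over directions replaces $p_\perp\cdot k_\perp$ by $p\cdot k/n$. All integrals
then belong to two standard families~\cite{Smirnov}. Omitting the factor
$e^{2\epsilon\gamma_E}$, they read
\begin{align}
 I_c(i,j)&=\int_{p,k}\frac{1}{D_p^iD_k^j\,(p-k)^{2c}}\nonumber\\
 &=\frac{\Gamma(n-c)\Gamma(i+c-n)\Gamma(j+c-n)\Gamma(i+j+c-2n)}
 {\Gamma(n)\Gamma(i)\Gamma(j)\Gamma(i+j+2c-2n)},\\
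 U(i,j,c)&=\int_{p,k}\frac{p\cdot k}{D_p^i\,k^{2j}\,(p-k)^{2c}}\nonumber\\
 &=\frac{\Gamma(j+c-n)\Gamma(n-j+1)\Gamma(n-c)\Gamma(i+j+c-2n-1)}
 {\Gamma(n)\Gamma(i)\Gamma(j)\Gamma(c)} .
\end{align}
We denote $I_c$ with numerator $p\cdot k$ by $T_c$, so that
\begin{equation}
 2T_c(i,j)=I_c(i-1,j)+I_c(i,j-1)-2I_c(i,j)-I_{c-1}(i,j).
\end{equation}
Inserting Eq.~(\ref{props}), the two-loop graphs give
\begin{align}
 -\frac{\Pi^{(2)}}{12Y}
 &=Q_t^2\Big[\frac{n-1}{n}T_1(2,2)-\frac4nT_1(4,1)-\frac2nU(4,1,1)\Big]\nonumber\\
 &\quad+Q_tQ_b\,\frac{n-1}{n}U(2,2,1)+(Q_t-Q_b)^2\,\frac{\epsilon}{n}U(1,1,3)\nonumber\\
 &=Q_t^2\Big[\Big(\frac1{4\epsilon}-\frac38\Big)-\frac1{3\epsilon}
 -\Big(\frac1{6\epsilon}+\frac1{12}\Big)\Big]\nonumber\\
 &\quad+Q_tQ_b\Big(\frac1{4\epsilon}+\frac18\Big)
 +(Q_t-Q_b)^2\Big(\frac1{8\epsilon}+\frac1{16}\Big).
\end{align}
Mass renormalization, $m^2\to m^2[1+3Y/(2\epsilon)]$, adds $-6Q_t^2Y/\epsilon$ to $\Pi$.
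The total pole is $-3(3Q_t^2+Q_b^2)Y/(2\epsilon)=-13Y/(6\epsilon)$. It is exactly the one
removed by charge renormalization, as the coefficient $-13/3$ in Eq.~(\ref{rg}) below
shows. The finite remainder is $Y\,\Pi_Y$, with
\begin{equation}
 \Pi_Y=\frac{11}{2}Q_t^2-\frac32Q_tQ_b-\frac34(Q_t-Q_b)^2=\frac{73}{36}.
 \label{PiY}
\end{equation}

This constant fixes the three-loop logarithm. The combination $1/e^2+\kappa\Pi$ runs
according to the divergences of the light loops. For constant $\phi$, through three
loops and at leading power, these are the usual $\phi$-independent ones and terms
proportional to $V'$ or $V''$. The latter are negligible at the minimum. There we have
$d\Pi/d\ln\mu^2=\Delta b$, where $-\kappa\Delta b$ is the top-quark part of
$d(1/g^2+1/g'^2)/d\ln\mu^2$. By the same argument $\phi^2Z_W$ does not run. The
renormalization group functions are~\cite{beta3,CZ}
\begin{align}
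 \Delta b&=\tfrac{16}{9}(1+a)-\tfrac{13}{3}Y
 +\big(\tfrac{147}{16}+\tfrac{315}{16}\big)Y^2
 -\big(\tfrac74+\tfrac{29}{12}\big)aY,\nonumber\\
 \beta_Y&\equiv dY/d\ln\mu^2=Y\big(\tfrac92Y-2a-12Y^2+9aY\big),\nonumber\\
 \gamma_\phi&\equiv-d\ln\phi^2/d\ln\mu^2=3Y-\tfrac{27}{4}Y^2+5aY,\nonumber\\
 \gamma_m&\equiv d\ln m^2/d\ln\mu^2=\tfrac32Y-2a-\tfrac{21}{4}Y^2+4aY .
 \label{rg}
\end{align}
In the three-loop terms of $\Delta b$ the $SU(2)$ and hypercharge parts are shown
separately.

Regarding $\Pi$ as a function of $m$, $\mu$, $m_\Phi^2$ and the couplings, dimensional
analysis gives
$\theta=(\mu^2\partial/\partial\mu^2+m_\Phi^2\,\partial/\partial m_\Phi^2)\Pi$.
The running of $a$ and $m_\Phi^2$ enters beyond the orders considered. Therefore
\begin{align}
 (1-\gamma_m)\,\theta&=\Delta b-\beta_Y\Pi_Y
 +\Big(m_\Phi^2\frac{\partial}{\partial m_\Phi^2}
 -\beta_\lambda\frac{\partial}{\partial\lambda}\Big)\Pi ,\label{rgtheta}\\
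 (1-\gamma_m)\,\theta_W&=\gamma_\phi-\tfrac32\beta_Y .
\end{align}
The last term of Eq.~(\ref{rgtheta}) starts at three loops, so its analogue is not
needed for $\theta_W$. At two loops $\Pi$ depends on $m_\Phi^2$ and $\lambda$ only through
the Higgs and Goldstone masses, $m_h^2=m_\Phi^2+3\lambda\phi^2$ and
$m_G^2=m_\Phi^2+\lambda\phi^2$. Since $m_\Phi^2=\beta_\lambda\phi^2$ at leading power, the
Goldstone derivative cancels, and this term becomes
\begin{equation}
 -2\beta_\lambda\phi^2\frac{\partial\Pi}{\partial m_h^2}
 =-\frac{\phi}{2}\,\delta V'''\frac{\partial\Pi}{\partial m_h^2}.
 \label{hardtri}
\end{equation}
It is proportional to $\delta V'''$, and from now on we count it as part of $A_\lambda$.
Solving for the rest and using Eq.~(\ref{Yx}), we obtain
\begin{align}
 \theta&=\tfrac{16}{9}(1-a)-\tfrac53Y+\tfrac{95}{12}Y^2+\tfrac{23}{3}aY\nonumber\\
 &=\tfrac{16}{9}(1-a)-\tfrac{10}{3}x_t-5x_t^2+\tfrac{218}{9}ax_t,\nonumber\\
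 \theta_W&=3Y-9Y^2+2aY=6x_t+30x_t^2-12ax_t .
\end{align}
With Eq.~(\ref{du}), the two coefficients in Eq.~(\ref{master}) are
\begin{align}
 (1+\delta_u)(1-\theta_W)&=1-\tfrac52x_t+\big(\tfrac{87}{8}-3\pi^2\big)x_t^2
 +\big(9-\tfrac{\pi^2}{3}\big)ax_t,\label{cW}\\
 \tfrac12(1+\delta_u)\,\theta&=\tfrac89(1-a)+\tfrac{13}{9}x_t
 +\tfrac{140-8\pi^2}{3}\,x_t^2+\big(\tfrac{19}{3}-\tfrac{8\pi^2}{27}\big)ax_t .
 \label{cloc}
\end{align}

\section{Trilinear coupling and normal thresholds}
\label{sec:tri}

The trilinear coupling enters the two-loop amplitude through: 1) Higgs wave-function
renormalization; 2) irreducible graphs with a top loop; 3) irreducible graphs with a $W$
loop.

The Higgs bubble in the wave-function factor multiplies the amplitude by
\begin{equation}
 1-\frac{\kappa\,(V''')^2}{4M_H^2}\Big(\frac{2\pi}{3\sqrt3}-1\Big).
\end{equation}
By Eq.~(\ref{tri}), the term linear in $\delta V'''$ is
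\begin{equation}
 A_{\lambda,1}=x_t^2\,\big(16\sqrt3\,\pi-72\big)\big(A_W+\tfrac89\big).
 \label{l1}
\end{equation}

The hard part of the top graphs is given by Eq.~(\ref{hardtri}). Higgs exchange alone
contributes $(3y^2/4)\,{\rm tr}\,[S_tS_t]/[(p-k)^2+m_h^2]$ to the integrand of the energy
density, with $S_t=S^{\rm e}+S^{\rm o}$. Differentiating with respect to $m_h^2$,
\begin{align}
 -\frac{3\phi^2}{16\kappa}\frac{\partial\Pi}{\partial m_h^2}
 &=I_2(2,2)+\frac4n\big[I_2(3,1)-I_2(4,1)+T_2(4,1)\big]-\frac{n-1}{n}T_2(2,2)\nonumber\\
 &=-\frac16\Big(\frac1\epsilon+\frac43\Big)-\frac13\Big(\frac1\epsilon+\frac56\Big)
 +\frac16\Big(\frac1\epsilon-\frac76\Big)
 =-\frac13\Big(\frac1\epsilon+\frac{25}{12}\Big).
\end{align}
In the light part, a Higgs bubble joins the trilinear vertex to the one-loop
$HH\gamma\gamma$ vertex, $\partial^2\Pi/\partial\phi^2=32(1+2\epsilon)/(9\phi^2)$. This
adds
\begin{equation}
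 -\frac{\kappa}{2}\,\frac{\partial^2\Pi}{\partial\phi^2}
 \Big(\frac1\epsilon+\ln\frac{M_t^2}{M_H^2}+2-\frac{\pi}{\sqrt3}\Big)
\end{equation}
to $\partial\Pi/\partial m_h^2$. The poles cancel in the sum. Multiplying it by
$-\phi\,\delta V'''/4$, we get
\begin{equation}
 A_{\lambda,2}=\frac{64}{3}\,x_t^2
 \Big(\ln\frac{M_H^2}{M_t^2}+\frac{\pi}{\sqrt3}-\frac{23}{12}\Big).
 \label{l2}
\end{equation}

The two-loop graphs with a $W$ loop and one trilinear vertex are those of Figure~5
of~\cite{DGMP}, where their sum has been found to be finite in the unitary gauge. We
write their contribution to $A$, for $V'''=3M_H^2/v$, as
$\kappa M_H^2F_\lambda(\tau)/v^2$. This defines the form factor $F_\lambda$, which is
independent of $M_t$. Its expansion below the $WW$ threshold is given, in a different
normalization, in Appendix~B of~\cite{DGMP}. Rescaling the vertex, we have
\begin{equation}
 A_{\lambda,3}=-16\,x_t^2\,F_\lambda(\tau).
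 \label{l3}
\end{equation}

No expansion in $\tau$ has been made in deriving Eqs.~(\ref{cW}), (\ref{cloc}) and
(\ref{l1})--(\ref{l3}). According to~\cite{PSU,Actis}, two-loop divergences at
$M_H=2M_W$ come from the $W$ bubble in the Higgs wave-function factor, from self-energy
and mass insertions on $W$ lines, and from Coulomb-photon exchange. None of these occurs
in $F_\lambda$, so the leading-power terms stay finite at threshold. The power-suppressed
three-loop terms do contain such singularities, and the expansion is least reliable
there.

\section{Results}
\label{sec:res}

Collecting Eqs.~(\ref{cW}), (\ref{cloc}), (\ref{l1}), (\ref{l2}) and (\ref{l3}), the
amplitude at leading power in $M_t$ is
\begin{equation}
 A=A_W+\tfrac89(1-a)+x_t\,A_1+a\,x_t\,A_{1s}+x_t^2\,A_2 ,
\end{equation}
where
\begin{align}
 A_1&=-\frac52A_W+\frac{13}{9},\\
 A_{1s}&=\Big(9-\frac{\pi^2}{3}\Big)A_W+\frac{19}{3}-\frac{8\pi^2}{27},\\
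 A_2&=\Big(16\sqrt3\,\pi-3\pi^2-\frac{489}{8}\Big)A_W-16\,F_\lambda\nonumber\\
 &\quad+\frac{64}{3}\ln\frac{M_H^2}{M_t^2}+\frac{64\pi}{\sqrt3}-\frac{8\pi^2}{3}
 -\frac{524}{9}.\label{A2}
\end{align}
Eq.~(\ref{A2}) is the leading NNLO electroweak correction.

Besides the cancellation of poles and the agreement with~\cite{BFK}, there are three
checks against diagrammatic calculations. First, the expansion
\begin{equation}
 A_1=3\Big(\frac{367}{108}+\frac{11}{18}\tau+\frac{19}{63}\tau^2+\frac{58}{315}\tau^3
 +\frac{1312}{10395}\tau^4+\dots\Big)
\end{equation}
reproduces all five coefficients of~\cite{FKS}. Second, the $ax_t$ term of
Eq.~(\ref{cW}) agrees with the $HWW$ coupling of~\cite{KSp,KSt}.

The third check tests Eq.~(\ref{rgtheta}) at three loops by applying it to gluons.
Setting $Q_t=Q_b$ and $3Q_t^2\to1/2$ in Eq.~(\ref{PiY}) gives $\Pi_Y=2/3$. With
$\Delta b=2/3+19a/6-2Y-10aY$, the $Hgg$ coupling is proportional to
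$1+11a/4+x_t/2+(87/8-\pi^2/3)ax_t$. Squaring and including the five-flavor factor
$1+149a/12$, we find the term $30.3\,ax_t$ in $\Gamma(H\to gg)$, as in~\cite{Stein}.

For the numerical values we use the input of~\cite{DGMP}: $M_H=125$~GeV,
$M_W=80.385$~GeV, $M_t=172.5$~GeV and $G_F=1.1663787\times10^{-5}$~GeV$^{-2}$. Then
$x_t=3.108\times10^{-3}$, $A_W=-4.162$ and $A_t=0.918$. Table~1 of~\cite{DGMP} gives the
relative corrections to the widths from irreducible graphs with one trilinear vertex as
$C_1^{\gamma\gamma}=0.49\%$ and $C_1^{gg}=0.66\%$. The top graphs are the same in both
channels, so that
\begin{equation}
 F_\lambda=\frac{v^2}{2\kappa M_H^2}
 \big[C_1^{\gamma\gamma}(A_W+A_t)-C_1^{gg}A_t\big]\simeq-6.7 .
\end{equation}
We find $A_1=11.85$, $A_{1s}=-20.36$ and $A_2\simeq141$. Of the last value, $98$ comes
from Eqs.~(\ref{cW}) and~(\ref{cloc}), and the remaining $30\%$ from the trilinear
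coupling. The relative NNLO correction to the width is
\begin{equation}
 \delta_{\rm EW}^{\rm NNLO}
 =x_t^2\Big[\frac{2A_2}{A_W+A_t}+\frac{A_1^2}{(A_W+A_t)^2}\Big]
 \simeq-73\,x_t^2\simeq-0.07\% .
\end{equation}
It amounts to $-0.007$~keV. For comparison, the three-loop QCD and mixed corrections
of~\cite{SFJ} are $+0.004$~keV and $+0.017$~keV in the $G_F$ scheme. The new term moves
the prediction of~\cite{SFJ} in that scheme from $9.420$~keV to $9.413$~keV.

The ratio $r$ is not small for physical masses, and the size of the neglected terms can
only be estimated. Relative to the LO amplitude, the leading NLO term is $-1.14\%$, while
the complete result quoted in~\cite{SFJ} is $-0.83\%$. At order $\alpha\alpha_s$ the
corresponding values are $0.0195\,a$ and $0.0265\,a$. In both cases the leading term has
the correct sign and lies within $40\%$ of the full correction. If this also holds at
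NNLO, the purely electroweak three-loop correction is at most about one per mille for
$M_H=125$~GeV.

\end{document}
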